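# The local-potential RG flow without Nash–Moser

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Angelo and Pinamonti used the Nash–Moser theorem to obtain local solutions of a Lorentzian renormalisation group (RG) equation, and smooth tame local inverses of the RG operator. We give an elementary proof. One $L^2$ estimate shows that the flow velocity is a smooth function of its data in a fixed Banach space. Differentiating this function along time translations then gives both regularity and all the tame estimates. No smallness assumption is needed, and we find the exact interval on which a parabolic solution exists. We also correct two points in the original formulation and prove that both corrections are necessary.

## 1. The problem and the result

In the local potential approximation, the equation of [DP] is $\partial_ku=G(\partial_\phi^2u)$, with $\phi$ and $k$ in compact intervals. After an affine change of variables it reads

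$$
u_t=G(u_{xx})\ \text{ on } Q=[0,1]\times[0,T],\qquad u(\cdot,0)=\psi,\qquad u=\beta\ \text{ for } x\in\{0,1\}. \tag{1}
$$

The function $G:\mathbb R\to\mathbb R$ is built from retarded propagators. Section 6 recalls it and proves that it is smooth. Until then, $G$ is any smooth function.

Let $\Gamma$ be the union of the bottom and the two sides of $Q$. Put $F=C^\infty(Q)$ and $F_0=\{v\in F:v|_\Gamma=0\}$. As in [DP], fix $u_b\in F$ with the data $\psi,\beta$, and set

$$
\mathcal A=u_b+F_0,\qquad P:\mathcal A\to F,\qquad P(u)=u_t-G(u_{xx}).
$$

The RG operator is $v\mapsto P(u_b+v)$.

### Previous results

The main theorem of [DP] (Theorem 4.13) states that the RG operator has unique smooth tame local inverses and that (1) has unique local solutions. It assumes that $\sigma=G'(u_{xx})\ge c>0$, that $u-u_b$ is bounded in $C^4$, and that the first derivatives of $\log\sigma$ are small. The proof combines tame estimates for $P$ and its linearisation, linear parabolic existence theory [Fr], tame estimates for the inverse of the linearisation, and the Nash–Moser theorem [H1]. Costeri [Co] has recently adapted the same strategy to other models.

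Short-time existence also follows from the general theory of nonlinear parabolic equations [LSU, Lu]. That route rests on Schauder estimates, and tameness of the inverse requires a further argument.

### Statement

Read literally, the theorem of [DP] is false in two respects, as Section 7 shows. The image of $P$ has empty interior in $F$, because of conditions at the corners of $Q$. Also, when the Taylor series at $t=0$ is allowed to vary, the inverse is not smooth tame in the $C^n$ norms. The following definitions address these points.

**Compatibility.** Let $F_\flat\subset F$ consist of the functions vanishing to infinite order at $t=0$. The set of *compatible* right-hand sides is

$$
\mathcal C=P(\mathcal A)+F_\flat .
$$

These are the usual corner conditions. Indeed, $P(u)=g$ and $u(\cdot,0)=\psi$ determine formal derivatives $u_j=\partial_t^ju(\cdot,0)$ recursively. Then $g\in\mathcal C$ if and only if $u_j=\partial_t^j\beta(\cdot,0)$ at $x=0,1$ for all $j$. For the nontrivial direction, write

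$$
(\ell v)(x,t)=(1-x)\,v(0,t)+x\,v(1,t).
$$

Borel's lemma gives $v\in F$ with $\partial_t^jv(\cdot,0)=u_j$ for all $j$. Then $u^0=v+\ell(\beta-v)$ lies in $\mathcal A$, and $P(u^0)-g\in F_\flat$.

**Tameness.** For $\theta\in\{1,2\}$ put

$$
|v|_n=\max_{i+\theta j\le n}\ \sup_Q|\partial_x^i\partial_t^jv|.
$$

The grading $\theta=1$ is that of [DP], and $\theta=2$ is the parabolic grading. They define the same topology.

Following [H1], a continuous map $h$ is *tame* if locally $|h(y)|_n\le C_n(1+|y|_{n+r})$ for some $r$ and all large $n$. It is *smooth tame* if it is smooth and each $D^mh(y)[e_1,\dots,e_m]$, $m\ge0$, is tame in $(y,e)$.

We call a map $S$ on a subset $Z\subset F$ smooth tame if $S\circ h$ is smooth tame for every smooth tame map $h$ into $F$ with values in $Z$. Here $h$ is defined on an open subset of any graded Fréchet space. When $Z$ is open in a closed affine subspace, this is equivalent to Hamilton's definition.

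Our only hypothesis is

$$
G'(\psi''(x))>0\qquad\text{for all }x\in[0,1]. \tag{2}
$$

Let $J$ be the component of $\{G'>0\}$ containing $\psi''([0,1])$, and put

$$
\mathcal U=\{u\in\mathcal A:G'(u_{xx})>0\text{ on }Q\}=\{u\in\mathcal A:u_{xx}(Q)\subset J\}.
$$

The hypotheses of [DP] imply (2), and the open set $\mathcal U$ contains the neighbourhood of $u_b$ considered there.

**Theorem.** *Assume (2).*

**(a)** *$P$ is injective on $\mathcal U$, and $P(\mathcal U)$ is a relatively open subset of $\mathcal C$.*

**(b)** *The inverse $S:P(\mathcal U)\to\mathcal U$ is continuous, and is smooth tame for $\theta=2$. Locally, $|Sg|_n\le C_n(1+|g|_{n+3})$ for all $n\ge1$.*

**(c)** *For each $u_*\in\mathcal U$, $P$ maps $\mathcal U\cap(u_*+F_\flat)$ onto an open subset of $P(u_*)+F_\flat$. There the inverse is also smooth tame for the original grading $\theta=1$.*

**(d)** *Problem (1) has a smooth solution for some positive time if and only if $\psi$ and $\beta$ are compatible, that is, $0\in\mathcal C$. In that case a smooth solution with $G'(u_{xx})>0$ exists on $[0,T']\subset[0,T]$ if and only if $\beta_t$ takes values in $G(J)$ for $t\le T'$. Every smooth solution agrees with this one on their common interval.*

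### What is new

The main contribution is the proof. In particular, identity (9) below yields the tame estimates for the inverse and all its derivatives from one smooth map between Banach spaces. I know of no earlier derivation of tameness in this way. The proof uses no smoothing operators, Schauder estimates, higher-order energy estimates or quoted parabolic existence theorem. Compared with [DP], it also removes the smallness assumptions and gives the existence interval in (d).

Several ingredients are known. Lemma 1 is an $L^2$ maximal regularity estimate of the kind used by Arendt and Chill [AC]. Obtaining regularity from a symmetry and the implicit function theorem is Angenent's parameter trick [An]; see also [KL, §3]. Parabolic gradings are used in [H2]. Subtracting a formal solution is standard; see, for example, [CW].

## 2. The equation for the velocity

In Sections 2–4 we assume

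$$
G'>0\text{ on }\mathbb R,\qquad G'=1\text{ outside a compact set}. \tag{3}
$$

Section 5 removes this assumption by a cutoff. Put $\kappa=G'\circ G^{-1}$. Then $\kappa'$ is bounded and $c\le\kappa\le1/c$ for some $c\in(0,1]$.

If $u$ is smooth and $P(u)=g$, then $z=G(u_{xx})=u_t-g$ satisfies

$$
z_t=\kappa(z)\,(z_{xx}+f) \tag{4}
$$

with $f=g_{xx}$. The coefficient in (4) involves no derivative of the unknown, so we can work at low regularity.

Let $\|\cdot\|$ denote the norm of $L^2(Q)$, and put

$$
W=\{w\in L^2(0,T;H^2\cap H^1_0(0,1)):\ w_t\in L^2(Q),\ w(\cdot,0)=0\},\qquad \|w\|_W=\|w_t\|+\|w_{xx}\|.
$$

Expansion in the functions $\sin(\pi nx)$ shows that $\partial_t-\partial_x^2:W\to L^2(Q)$ is an isomorphism. It also shows that $W\subset C([0,T];H_0^1)$, and that $e(t)=\int_0^1w_x^2\,dx$ is absolutely continuous with

$$
e(0)=0,\qquad e'=-2\int_0^1w_tw_{xx}\,dx .
$$

Since $w(x,t)^2\le e(t)$, the space $W$ embeds continuously in $C(Q)$.

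**Lemma 1.** *Let $\sigma$ be measurable with $c\le\sigma\le1/c$, and let $V\in L^2(Q)$. Then $L=\partial_t-\sigma\partial_x^2-V$ is an isomorphism $W\to L^2(Q)$. The norm of its inverse is bounded in terms of $c$ and an upper bound for $\|V\|$.*

*Proof.* Substitute $w_t=\sigma w_{xx}+Vw+Lw$ in the formula for $e'$. Young's inequality and $w^2\le e$ give

$$
e'+c\int_0^1w_{xx}^2\,dx\ \le\ \frac2c\,e\int_0^1V^2\,dx+\frac2c\int_0^1(Lw)^2\,dx .
$$

Gronwall's lemma bounds $\sup e$, and then $\|w_{xx}\|^2$, by $C\|Lw\|^2$. The equation bounds $\|w_t\|$. Hence $\|w\|_W\le C\|Lw\|$.

This estimate is uniform on the segment of operators joining $\partial_t-\partial_x^2$ to $L$. Invertibility therefore propagates along the segment by finitely many Neumann series. ∎

Let $E=C^{2,1}(Q)\times C(Q)$, where $C^{2,1}(Q)$ is the Banach space of functions $\gamma$ with $\gamma,\gamma_x,\gamma_{xx},\gamma_t$ continuous on $Q$.

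**Lemma 2.** *For each $(\gamma,f)\in E$, equation (4) has exactly one solution $z=\Phi(\gamma,f)$ in $\gamma+W$. The map $\Phi:E\to C(Q)$ is smooth.*

*Proof.* Write $z=\gamma+w$ and $N(w)=z_t-\kappa(z)(z_{xx}+f)$. Because $W\subset C(Q)$, this is a smooth function of $(w,\gamma,f)\in W\times E$ with values in $L^2(Q)$. Fix $(\gamma,f)$. For $\tilde z=\gamma+\tilde w$ we have

$$
N(w)-N(\tilde w)=L(w-\tilde w), \tag{5}
$$

where $L$ is as in Lemma 1, with

$$
\sigma=\kappa(z),\qquad V=(\tilde z_{xx}+f)\int_0^1\kappa'\big(\tilde z+r(z-\tilde z)\big)\,dr .
$$

Thus $N$ is injective. For $\tilde w=w$ the operator $L$ is $DN(w)$, so $N$ has open range by the inverse function theorem.

Next, apply Lemma 1 with $V=0$ to

$$
w_t-\kappa(z)w_{xx}=N(w)-\gamma_t+\kappa(z)(\gamma_{xx}+f).
$$

This gives $\|w\|_W\le C(1+\|N(w)\|)$. If a sequence $N(w_\nu)$ converges, then $(w_\nu)$ is therefore bounded. By (5) and Lemma 1 it is Cauchy. So the range of $N$ is also closed, and equals $L^2(Q)$.

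Hence $N$ has exactly one zero. It depends smoothly on $(\gamma,f)$ by the implicit function theorem. ∎

## 3. Smooth solutions by time translation

Write $v^{[\tau]}(x,t)=v(x,t-\tau)$ for $(x,t)\in Q$.

**Proposition 3.** *Under (3), $P:\mathcal A\to\mathcal C$ is bijective.*

*Proof.* We have $P(u)-P(\tilde u)=(\partial_t-\sigma\partial_x^2)(u-\tilde u)$, where $\sigma$ is an average of values of $G'$. Lemma 1 gives injectivity.

Let $g\in\mathcal C$, and choose $u^0\in\mathcal A$ with $P(u^0)-g\in F_\flat$. Extend $u^0$ smoothly to $-T\le t\le T$. Extend $g$ by $u^0_t-G(u^0_{xx})$ for $t<0$. The extended $g$ is smooth, by the choice of $u^0$.

Put $z^0=u^0_t-g$. For $t\le0$ we have $z^0=G(u^0_{xx})$, so $z^0$ solves (4) there with $f=g_{xx}$. Define

$$
z=\Phi(z^0,g_{xx})\ \text{ on }Q,\qquad z=z^0\ \text{ for }t<0 .
$$

An element of $W$, extended by zero to $t<0$ and delayed by $\tau\ge0$, again belongs to $W$. Uniqueness in Lemma 2 therefore gives

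$$
z^{[\tau]}=\Phi\big((z^0)^{[\tau]},\,g_{xx}^{[\tau]}\big),\qquad 0\le\tau\le T. \tag{6}
$$

The right side is smooth in $\tau$ with values in $C(Q)$. Evaluating at $t=T$, we find that $t\mapsto z(\cdot,t)$ is smooth from $[0,T]$ to $C[0,1]$.

Let $K$ be the inverse of $\partial_x^2$ with zero boundary values. It maps $C^k[0,1]$ boundedly to $C^{k+2}[0,1]$. Since $(G^{-1})'=1/\kappa$, equation (4) gives

$$
z_{xx}=\partial_t[G^{-1}(z)]-g_{xx},\qquad\text{hence}\qquad z=\ell z+K\big(\partial_t[G^{-1}(z)]-g_{xx}\big). \tag{7}
$$

The second identity holds for almost every $t$, and so for every $t$ by continuity. It shows that if $t\mapsto z(\cdot,t)$ is smooth into $C^k$, then it is smooth into $C^{k+2}$. Thus $z\in F$.

Finally, set

$$
u=\psi+\int_0^t(z+g)\,dt'. \tag{8}
$$

On the sides, $z+g=u^0_t=\beta_t$, so $u\in\mathcal A$. From (7) and $z(\cdot,0)=G(\psi'')$ we get $u_{xx}=G^{-1}(z)$. Hence $u_t=z+g=G(u_{xx})+g$. ∎

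## 4. Tameness from the same identity

**Proposition 4.** *Under (3), $S=P^{-1}:\mathcal C\to\mathcal A$ is continuous, and is smooth tame for $\theta=2$. Its restriction to each coset of $F_\flat$ in $\mathcal C$ is smooth tame for $\theta=1$.*

*Proof.* Let $u=Sg$ and $z=G(u_{xx})$. Since (8) holds, it suffices to study $z$.

**A formula for the time derivatives.** For $v\in F$ put

$$
\Lambda v=v(\cdot,0)+\ell v-(\ell v)(\cdot,0).
$$

This function depends only on $v|_\Gamma$ and equals $v$ on $\Gamma$. Extend $u$ smoothly to $t<0$ in any way, and with it $z$ and $g$. By Lemma 2,

$$
z^{[\tau]}=\Phi\big(\Lambda (z^{[\tau]}),\,g_{xx}^{[\tau]}\big).
$$

Apply $(-\partial_\tau)^j$ at $\tau=0$. With $d_j=(\Lambda\partial_t^jz,\ \partial_t^jg_{xx})\in E$, the chain rule gives $z=\Phi(d_0)$ and

$$
\boxed{\ \partial_t^jz=\sum D^p\Phi(d_0)\,[d_{j_1},\dots,d_{j_p}]\ } \tag{9}
$$

The sum runs over the partitions of $\{1,\dots,j\}$, and $j_1,\dots,j_p$ are the sizes of the blocks. In particular, $j_1+\dots+j_p=j$.

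The $d_j$ can be computed from $g$ without solving the equation. On the sides, $z=\beta_t-g$. On the bottom,

$$
z=G(\psi''),\qquad \partial_t^{j+1}z=\partial_t^j\big[\kappa(z)(z_{xx}+g_{xx})\big]. \tag{10}
$$

These formulas express each $d_j$ as a continuous polynomial function of $g\in F$.

**Smoothness.** Suppose $g\in\mathcal C$ depends smoothly on a parameter. By (9), so does each $\partial_t^jz\in C(Q)$. Apply $\partial_t^j$ to the second identity in (7). Induction on $k$, for all $j$ simultaneously, gives smooth dependence of $\partial_t^jz$ in $C([0,T];C^{2k}[0,1])$. Thus $z\in F$ depends smoothly on the parameter. The same argument proves continuity in $g$.

**The estimate to be proved.** Fix $m\ge0$. Let $g=g(s)$ be a smooth family in $\mathcal C$, defined for $s$ near $0\in\mathbb R^m$. If $\theta=1$, assume that the family lies in a fixed coset of $F_\flat$. Write

$$
[v]_n=\max_{|\alpha|\le m}|\partial_s^\alpha v|_n\quad\text{at }s=0 .
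$$

We claim that for even $n\ge2$,

$$
[g]_4\le R\quad\Longrightarrow\quad[u]_n\le C\,(1+[g]_{n+2}). \tag{11}
$$

Constants may depend on $n,m,R$, on $G,\psi,\beta,T$, and, if $\theta=1$, on the coset.

The claim implies the proposition. It gives the estimate with $n+3$ in place of $n+2$ for every $n\ge1$. Given a smooth tame $h$, take $g(s)=h(y+s_1e_1+\dots+s_me_m)$. Then $[g]_4$ is locally bounded in $(y,e)$, and $[g]_{n+3}$ satisfies a tame estimate. Moreover, $[u]_n$ bounds $|D^m(S\circ h)(y)[e_1,\dots,e_m]|_n$.

**Proof of (11).** Put $\lambda=(1+[g]_{n+2})^{1/n}\ge1$. Call $v$ *controlled* if, at $s=0$,

$$
|\partial_s^\alpha\partial_x^i\partial_t^jv|\le C\lambda^{i+\theta j}\qquad(i+\theta j\le n,\ |\alpha|\le m). \tag{12}
$$

By (8), it suffices to show that $z$ is controlled. The Leibniz and chain rules preserve bounds of the form (12), because the exponents add. Below, each $O(\cdot)$ bound includes all $s$-derivatives of order at most $m$.

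We use the Landau–Kolmogorov inequality on a fixed compact interval: for $\mu\ge1$,

$$
\sup|v|\le B,\quad \sup|v^{(q)}|\le B\mu^q\quad\Longrightarrow\quad\sup|v^{(i)}|\le C_qB\mu^i\quad(0\le i\le q). \tag{13}
$$

*Step 1: $g$, $g_t$ and $g_{xx}$ are controlled.* Each satisfies $[v]_0\le R$ and $[v]_n\le\lambda^n$. Apply (13) in $t$, with $q=n/\theta$ and $\mu=\lambda^\theta$. Then apply it to $\partial_t^jv$ in $x$, with $q=n-\theta j$ and $\mu=\lambda$.

*Step 2: $d_j=O(\lambda^{\theta j})$ in $E$ for $\theta j\le n$.* Step 1 handles $\partial_t^jg_{xx}$ and the contribution of the sides. It remains to check that $z,z_x,z_{xx}$ satisfy (12) on the bottom.

For $\theta=1$, all their derivatives there are fixed by the coset, through (10). For $\theta=2$, use induction on $j$. The case $j=0$ concerns the fixed function $G(\psi'')$. If $k\le2$ and $i+2(j+1)\le n$, then (10) and the induction hypothesis give

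$$
\partial_x^{i+k}\partial_t^{j+1}z=O(\lambda^{i+k+2j})=O(\lambda^{i+2(j+1)})\qquad\text{at }t=0 .
$$

*Step 3: time derivatives.* By Arzelà–Ascoli, the bound $[g]_4\le R$ confines $d_0$, at $s=0$, to a fixed compact subset of $E$. Every derivative of $\Phi$ is bounded on that set. Hence (9), its $s$-derivatives and Step 2 give

$$
\partial_t^jz=O(\lambda^{\theta j})\qquad(\theta j\le n).
$$

This is (12) for $i=0$.

*Step 4: space derivatives.* If $1+\theta j\le n$, then $\theta(j+1)\le n$, since $\theta$ divides $n$. By (7) and Step 3,

$$
\partial_t^jz_{xx}=O(\lambda^{\theta(j+1)})=O(\lambda^{\theta j+2}).
$$

Now (13) in $x$, with $q=2$, gives (12) for $i=1$. For $i\ge2$, equation (7) gives

$$
\partial_x^i\partial_t^jz=\partial_x^{i-2}\partial_t^{j+1}[G^{-1}(z)]-\partial_x^{i-2}\partial_t^jg_{xx}.
$$

Since $i-2+\theta(j+1)\le i+\theta j$, induction on $i$ completes the proof. ∎

## 5. Proof of the Theorem

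Now assume only (2). Let $I\subset J$ be a compact interval containing $\psi''([0,1])$. Choose $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$ and $\chi=1$ near $I$. Define $G_I$ by

$$
G_I'=\chi G'+1-\chi,\qquad G_I=G\text{ near }I .
$$

Then $G_I$ satisfies (3). Let $P_I$ and $S_I$ be the corresponding maps. For each $u\in\mathcal A$ we have $P_I(u)=P(u)$ near $t=0$, so the set $\mathcal C$ is unchanged.

**(a), (b).** The second $x$-derivatives of any two elements of $\mathcal U$ take values in a common $I$. Proposition 3 therefore gives injectivity.

Given $u_*\in\mathcal U$, choose $I$ with $(u_*)_{xx}(Q)$ in its interior. By continuity, $(S_Ig)_{xx}$ takes values in $I$ for all $g\in\mathcal C$ near $P(u_*)$. For such $g$ we have $S_Ig\in\mathcal U$ and $P(S_Ig)=g$. Thus $P(\mathcal U)$ is open in $\mathcal C$, and locally $S=S_I$. Proposition 4 and (11) give (b).

**(c).** For $u\in\mathcal A$, the Taylor series of $u$ and of $P(u)$ at $t=0$ determine each other. So the image in question is $P(\mathcal U)\cap(P(u_*)+F_\flat)$. Apply (a) and Proposition 4.

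**(d).** A smooth solution forces the corner conditions, so $0\in\mathcal C$ is necessary. If also $G'(u_{xx})>0$, then $\beta_t=G(u_{xx})\in G(J)$ on the sides.

Conversely, suppose that $0\in\mathcal C$ and $\beta_t\in G(J)$ for $t\le T'$. The second condition holds for all small $T'$, because $\beta_t=G(\psi'')$ at the corners and $G(J)$ is open. Work on $[0,1]\times[0,T']$. Choose $I$ so that $G(I)$ contains the values of $\beta_t$, and put $u=S_I(0)$.

The smooth function $z=G_I(u_{xx})$ solves $z_t=\kappa(z)z_{xx}$, and its values on $\Gamma$ lie in the interval $G(I)$. By the weak maximum principle, all its values lie in $G(I)=G_I(I)$. Hence $u_{xx}\in I$, and $u$ solves (1).

Let $\tilde u$ be another smooth solution, and let $[0,t_1]$ be the largest interval on which $\tilde u=u$. If both solutions continue past $t_1$, then $\tilde u_{xx}\in J$ on a slightly longer interval. Part (a) on that interval contradicts maximality. ∎

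## 6. The RG nonlinearity is smooth

It remains to check that the function $G$ of [DP] is covered by the Theorem. In this section $f$ and $w$ have their meanings from [DP].

Let $\mathcal M=\mathbb R\times\Sigma$ be a globally hyperbolic ultrastatic spacetime, with free Klein–Gordon operator $P_0$. Let $f\in C_c^\infty(\mathcal M)$ be the cutoff, and let $w\in C^\infty(\mathcal M^2)$ be the smooth part of the state. For $p\in\mathbb R$, let $\Delta^p$ be the retarded propagator of $P_0+pf$, and put $R_p=1-p\Delta^pf$. In [DP] the $k$-derivative of the regulator is a constant multiple of $f$, so

$$
G(p)=\mathrm{const}\cdot\int_{\mathcal M}f(\xi)\,\big((R_p\otimes R_p)w\big)(\xi,\xi)\,d\mu(\xi).
$$

**Lemma 5.** *$G$ is the restriction of an entire function.*

*Proof.* Put $A=\Delta^0f$. For smooth $\varphi$, the function $R_p\varphi-\varphi$ vanishes in the far past, and $P_0$ maps it to $-pfR_p\varphi$. Hence $R_p=1-pAR_p$. Iterating,

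$$
R_p=\sum_{j<n}(-pA)^j+(-pA)^nR_p . \tag{14}
$$

Choose $\mathcal K=[\tau_0,\tau_1]\times\Omega$ containing $\operatorname{supp}f$ in its interior, with $\Omega$ a compact smooth domain. Fix an integer $q>\frac12\dim\Sigma$. The standard energy inequality for the free wave equation [BT, §2] gives

$$
\|(A\varphi)(\tau)\|^2_{H^q(\Omega)}\le C\int_{\tau_0}^\tau\|\varphi(\tau')\|^2_{H^q(\Omega)}\,d\tau'\qquad(\tau_0\le\tau\le\tau_1).
$$

Iteration and Sobolev embedding give $\sup_{\mathcal K}|A^j\varphi|\le C^{j+1}(j!)^{-1/2}\|\varphi\|_{C^q(\mathcal K)}$. Applying this in each variable, we get for every smooth $v$

$$
\sup_{\mathcal K^2}|(A^j\otimes A^l)v|\le C^{j+l+2}(j!\,l!)^{-1/2}\|v\|_{C^{2q}(\mathcal K^2)} .
$$

Insert (14) in both factors of $(R_p\otimes R_p)w$. By the last estimate, the remainder terms tend to zero as $n\to\infty$. Thus

$$
(R_p\otimes R_p)w=\sum_{j,l\ge0}(-p)^{j+l}(A^j\otimes A^l)w ,
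$$

and this series converges absolutely and uniformly on $\mathcal K^2$ for every complex $p$. Integrate it along the diagonal. ∎

## 7. The two corrections are necessary

**No inverse exists on an open subset of $F$.** For every $u\in\mathcal A$,

$$
P(u)(0,0)=\beta_t(0,0)-G(\psi''(0)).
$$

This number does not depend on $u$, so $P(u)+\varepsilon\notin P(\mathcal A)$ for any constant $\varepsilon\ne0$. Similarly, $v_t-\sigma v_{xx}$ vanishes at $(0,0)$ for all $v\in F_0$. The linearisation therefore does not map $F_0$ onto $F$, although the application of the Nash–Moser theorem in [DP] requires this.

Any inverse must be defined on a subset of $\mathcal C$. Part (a) gives it on a full neighbourhood in $\mathcal C$.

**On that full neighbourhood the inverse is not smooth tame for $\theta=1$.** Let $u_*\in\mathcal U$ and $\sigma=G'((u_*)_{xx})$. Adding to $P(u_*)$ a smooth function $\chi(x)$ supported in $[\frac14,\frac34]$ preserves compatibility. The derivative $v$ of $S$ in the direction $\chi$ solves $v_t=\sigma v_{xx}+\chi$ with $v(\cdot,0)=0$. Hence

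$$
\partial_t^nv(\cdot,0)=\sigma(\cdot,0)^{n-1}\chi^{(2n-2)}+\text{terms with fewer derivatives of }\chi .
$$

Tameness and linearity would give $|v|_n\le C_n|\chi|_{n+r}$ for a fixed $r$ and all large $n$. For $n>r+2$ this fails on $\chi=\chi_0(x)\cos\nu x$ as $\nu\to\infty$, where $\chi_0\neq0$ is a fixed bump function.

So one must either use a different grading, as in (b), or restrict the perturbations, as in (c). The Theorem proves both versions.
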